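\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F_2}
\newcommand{\bM}{\mathbb M}
\newcommand{\cy}[1]{\bZ/{#1}}
\newcommand{\cK}{\mathcal K}
\newcommand{\wN}{\widetilde N}
\newcommand{\wK}{\widetilde K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\pr}{pr}
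\calclayout

\begin{document}

\title{The eighteen quotients of $S^2\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the homeomorphism classification of the 4-manifolds covered by
$S^2\times S^2$. There are two with fundamental group $\cy4$ and six with
fundamental group $\cy2\times\cy2$, and each of these is homotopy equivalent to
a geometric quotient. This settles the case left open by Hambleton and Hillman,
and corrects two of their counts. We also construct a smooth free action on the
standard $S^2\times S^2$ whose quotient is homotopy equivalent, but not
homeomorphic, to $RP^2\times RP^2$. It follows that there are eighteen quotients
in all, and that the ten with vanishing Kirby-Siebenmann invariant all come from
smooth actions.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to list the topological 4-manifolds with universal
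cover $S^2\times S^2$, and to decide which of them are smoothable. We use surgery
theory together with explicit equivariant self-maps of $S^2\times S^2$, whose
normal invariants can be read off from their degrees on fixed sets.

The fundamental group of such a manifold has order 1, 2 or 4. For order at most
2, the classification theorems of Hambleton and Kreck \cite{HK} and of Hambleton,
Kreck and Teichner \cite{HKT} give ten manifolds (see \cite[\S1]{HH}):
\begin{enumerate}
\item $S^2\times S^2$ and the four $S^2$-bundles over $RP^2$, which are
\emph{geometric}, that is, quotients by groups of isometries;
\item the smooth manifold $RP^4\#_{S^1}RP^4$;
\item four manifolds with Kirby-Siebenmann invariant $\KS\neq0$.
\end{enumerate}
For order 4 there are three geometric quotients \cite[Chapter 12]{Hi}. They are
\[
\bM=(S^2\times S^2)/\la\sigma\ra,\qquad X=RP^2\times RP^2,\qquad
Y=RP^2\tilde\times RP^2,
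\]
where $\sigma(p,q)=(-q,p)$ and $Y$ is the non-trivial $RP^2$-bundle over $RP^2$.
Hillman \cite[Chapter 12]{Hi} found the quadratic 2-types and the orders of the
structure sets. Hambleton and Hillman \cite{HH} showed that every quotient with
group $\cy4$ is homotopy equivalent to $\bM$. For $\cy2\times\cy2$ they placed the
number of homeomorphism types between 6 and 24, the unknown quantity being the
action of self homotopy equivalences on the structure sets. Since then, Bianchi
\cite{Bi} has shown that their candidate for a smooth fake $\bM$ is diffeomorphic
to $\bM$, and Pamuk \cite{Pa} has computed the self homotopy equivalences of the
intermediate cover $RP^2\times S^2$.

Our first result is the full classification for groups of order 4.

\begin{thma}
Up to homeomorphism, there are exactly eight closed $4$-manifolds $N$ with
$\wN\cong S^2\times S^2$ and $|\pi_1(N)|=4$.
\begin{enumerate}
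\item Each is homotopy equivalent to exactly one of $\bM$, $X$ and $Y$.
\item The homotopy types of $\bM$ and $Y$ each contain two manifolds,
distinguished by $\KS$.
\item The homotopy type of $X$ contains four manifolds, distinguished by $\KS$ and
an invariant $\kappa(N)\in\cy2$.
\item In the groups of homotopy classes of self homotopy equivalences of $\bM$,
$X$ and $Y$, the classes of homeomorphisms form subgroups of index $2$, $2$ and
$4$, respectively.
\end{enumerate}
\end{thma}

Here $\kappa(N)$ is the Kervaire-Arf invariant of the normal map
$f^{-1}(RP^2\times\ast)\to RP^2\times\ast$, for any homotopy equivalence
$f\colon N\to X$ transverse to $RP^2\times\ast$. Just one of the eight manifolds
is non-geometric and has $\KS=0$. We realize it smoothly.

\begin{thmb}
There is a closed smooth $4$-manifold $X'$ such that
\begin{enumerate}
\item $X'$ is homotopy equivalent, but not homeomorphic, to $RP^2\times RP^2$;
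\item the universal cover of $X'$ is diffeomorphic to $S^2\times S^2$.
\end{enumerate}
\end{thmb}

\begin{corc}
There are exactly eighteen homeomorphism types of $4$-manifolds with universal
cover $S^2\times S^2$, and ten of them are smoothable. A free action of a finite
group on $S^2\times S^2$ is topologically conjugate to an action which is smooth
in the standard smooth structure if and only if its quotient has $\KS=0$.
\end{corc}

\begin{remark}
Theorem A contradicts two statements in \cite{HH}. Parts (ii) and (iii) of
\cite[Theorem A]{HH} assert that all self homotopy equivalences of $\bM$ are
homotopic to homeomorphisms, and that its homotopy type contains four manifolds.
We show in Proposition \ref{prop:M} that the map
\[
(p,q)\longmapsto\bigl(2(p\cdot q)q-p,\ 2(p\cdot q)p-q\bigr)
\]
induces a counterexample. In particular, there is no smooth manifold which is
homotopy equivalent but not homeomorphic to $\bM$. Secondly, \cite[Theorem B]{HH}
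lists a third homotopy type of manifolds with group $\cy2\times\cy2$, but the
involution used to construct it has fixed points (Remark \ref{rem:third}). Our
proofs do not use either of these theorems.
\end{remark}

The paper is arranged as follows. Section \ref{sec:structure} describes the
structure sets. The homotopy classification is in Sections
\ref{sec:invariants}--\ref{sec:types}. In Sections \ref{sec:fibre}--\ref{sec:self}
we find the normal invariants of all self homotopy equivalences, and deduce
Theorem A. The manifold $X'$ is constructed in Section \ref{sec:fake}, and its
universal cover is identified in Section \ref{sec:cover}.

\section{The structure set}\label{sec:structure}

Cohomology has coefficients in $\bF$ unless others are shown. Let
$\Gamma=\la t,u\ra\cong\cy2\times\cy2$, let $\{x,y\}$ be the basis of
$H^1(\Gamma)$ dual to $\{t,u\}$, and put $w=x+y$. For a class $a$ of degree one,
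$L_a$ denotes the corresponding real line bundle or representation, and $\bZ_a$
the corresponding twisted integers. Then
\[
X=\bigl(S(3L_x)\times S(3L_y)\bigr)/\Gamma,\qquad
Y=\bigl(S(L_x\oplus2L_w)\times S(3L_y)\bigr)/\Gamma.
\]
Both have $w_1=w$, and the Gysin sequence gives
\[
H^*(X)=\bF[x,y]/(x^3,y^3),\qquad H^*(Y)=\bF[x,y]/(xw^2,y^3).
\]
In both rings the top class is $x^2y^2$, and $x^3y=xy^3=y^4=0$. We have $x^4=0$ in
$X$ and $x^4\ne0$ in $Y$. Hence $X\not\simeq Y$, and the second Wu classes are
$v_2(X)=xy$ and $v_2(Y)=yw$.

Let $M$ be one of $\bM$, $X$, $Y$, and let $\pi=\pi_1(M)$. Since $\chi(M)=1$, the
injection $H^2(\pi)\to H^2(M)$ is an isomorphism. For $k\in H^2(\pi)$ and $g\in\pi$
of order 2, let $k[g]\in H^2(\la g\ra)=\bF$ be the restriction. If $\pi=\Gamma$,
this is the value of the quadratic polynomial $k$ at $g$. Put
\[
\cK(M)=\{k\in H^2(M)\mid w_1^2k=0\}.
\]
Since $w_1(\bM)^2=0$, we find
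\[
\cK(\bM)\cong\cy2,\quad \cK(X)=\{0,xy,w^2,xy+w^2\},\quad
\cK(Y)=\{0,xy,x^2,xw\}.
\]
Note that $k[t]=k[u]$ for all $k\in\cK(X)$.

For a degree one normal map $f\colon N\to M$, let $k(f)\in H^2(M)$ be the pull-back
of the generator $k_2\in H^2(G/TOP)$ by the normal invariant. It is natural under
passage to covering spaces. We use the following standard facts (see
\cite[\S13B]{Wa}, \cite{MM} and \cite{KT2}).
\begin{itemize}
\item[(K1)] For homotopy equivalences, $k(h\circ f)=k(h)+(h^{-1})^*k(f)$.
\item[(K2)] If $f$ is transverse to a closed surface $F\subset M$, then
$\la k(f),[F]\ra$ is the Kervaire-Arf invariant of $f^{-1}(F)\to F$.
\item[(K3)] The Kervaire-Arf invariant of $f$ is $\la w_1^2k(f),[M]\ra$.
\end{itemize}
Topological transversality holds in dimension 4, and the surgery sequence is exact
for finite fundamental groups \cite[Chapters 9 and 11]{FQ}. The next result
restates a calculation of \cite[Chapter 12]{Hi}.

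\begin{proposition}\label{prop:structure}
For $M=\bM$, $X$ or $Y$, the map $(N,f)\mapsto(k(f),\KS(N))$ is a bijection
$S_{TOP}(M)\to\cK(M)\times\cy2$.
\end{proposition}

\begin{proof}
The first four homotopy groups of $G/TOP$ are $0,\cy2,0,\bZ$, so there is an exact
sequence
\[
H^4(M;\bZ)\to[M,G/TOP]\to H^2(M)\to0.
\]
The Kirby-Siebenmann class is non-zero on $\pi_4(G/TOP)$, and therefore detects
$H^4(M;\bZ)=\cy2$. Thus $k$ and $\KS$ identify $[M,G/TOP]$ with
$H^2(M)\times\cy2$. We have $Wh(\pi)=0$. By Wall \cite[Theorems 3.4.5 and
3.5.1]{Wa6}, $L_5(\pi,w_1)=0$ for both groups, $L_4(\cy4,w_1)=0$, and
$L_4(\Gamma,w)=\cy2$. The last group is detected by the Kervaire-Arf invariant,
by (K3) and the fact that $w^2\neq0$. The result follows from the surgery sequence.
\end{proof}

Let $\Aut(M)$ be the group of homotopy classes of self homotopy equivalences of
$M$. It acts trivially on $\cK(M)$. Indeed, for $X$ and $Y$ it preserves $w$, so it
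can at most interchange $x$ and $y$, and this is impossible for $Y$ as
$x^4\ne y^4$. By (K1),
\[
k\colon\Aut(M)\to\cK(M)
\]
is a homomorphism, and $h\in\Aut(M)$ acts on $S_{TOP}(M)$ as translation by
$(k(h),0)$. This gives the following reduction.

\begin{proposition}\label{prop:orbits}
The kernel of $k\colon\Aut(M)\to\cK(M)$ consists of the classes of homeomorphisms.
The homeomorphism types of manifolds homotopy equivalent to $M$ correspond
bijectively to $\operatorname{coker}(k)\times\cy2$, with second coordinate $\KS$.
\qed
\end{proposition}

\section{Homotopy type invariants}\label{sec:invariants}

In this section and the next, $N$ is a closed topological 4-manifold with
$\wN\cong S^2\times S^2$ and $\pi=\pi_1(N)$ of order 4. Let $\alpha_1,\alpha_2$ be
the standard basis of $H^2(\wN;\bZ)$, so that $\alpha_i^2=0$. We write $d_3$ for
the transgression in the spectral sequence of a universal covering, and $e(V)$
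for the twisted Euler class of a 3-dimensional representation $V$. Note that
$2e(V)=0$. The first lemma is essentially in \cite[Chapter 12]{Hi}; we prove it in
the form we need.

\begin{lemma}\label{lem:type}
For suitable generators of $\pi$, and a suitable ordering of the $\alpha_i$, one
of the following holds.
\begin{enumerate}
\item $\pi=\la\sigma\ra\cong\cy4$, $\sigma^*\alpha_1=\pm\alpha_2$, and $\sigma^2$
acts on $H^2(\wN;\bZ)$ as $-I$. For the subgroup $\la\sigma^2\ra$ we have
$d_3\alpha_1=e(3L)$, where $L$ is its sign representation.
\item $\pi=\Gamma$ acts on $\alpha_1$ and $\alpha_2$ by the characters $x$ and $y$,
and
\[
d_3\alpha_1=e(L_x\oplus2L_a)\in H^3(\Gamma;\bZ_x),\qquad
d_3\alpha_2=e(3L_y)\in H^3(\Gamma;\bZ_y),
\]
where $a=x$ or $w$. Moreover $w_1(N)=w$ and $H^*(N)=\bF[x,y]/(xa^2,y^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group acts on $H^2(\wN;\bZ)$ by signed permutation matrices, and its
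non-trivial elements have Lefschetz number zero. This excludes $I$ and
$\pm\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. So the action is
faithful, and its image is the group of rotations or the group of diagonal
matrices.

For a subgroup $C$ of order 2, the classes $d_3\alpha_i\in H^3(C)$ cannot both
vanish. Otherwise the mod 2 spectral sequence of $\wN\to\wN/C$ would collapse,
since the $\alpha_i$ generate $H^*(\wN)$, and $\wN/C$ would have cohomology in all
degrees. In the cyclic case the two classes are equal, by naturality with respect
to $\sigma$. Since $e(3L)$ is the only non-zero element of the twisted group
$H^3(\cy2;\bZ^-)$, this gives (i).

In the diagonal case, a central element of $\Gamma$ acts on $\bZ_x$ as $-1$. So
$H^3(\Gamma;\bZ_x)$ is annihilated by 2, and injects into $H^3(\Gamma)$. The image
lies in the kernel of the twisted Bockstein $Sq^1+x$, which is spanned by $x^3$
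and $xy^2$. Hence $d_3\alpha_1$ reduces to $xa^2$ for some $a\in H^1(\Gamma)$, and
equals $e(L_x\oplus2L_a)$. Likewise $d_3\alpha_2=e(L_y\oplus2L_b)$ for some $b$.
Restricting to $\la t\ra$, $\la u\ra$ and $\la tu\ra$ shows that $a\in\{x,w\}$,
$b\in\{y,w\}$ and $(a,b)\neq(w,w)$. By symmetry we may assume $b=y$. Then
$xa^2,y^3$ is a regular sequence, and the spectral sequence gives the stated ring.
\end{proof}

We shall realize the $\alpha_i$ by equivariant maps to 2-spheres. Let $P$ be a
closed 4-manifold with finite fundamental group $H$, and let $V$ be a
3-dimensional orthogonal representation of $H$, with $w_1(V)=l$. We also write $V$
for the associated flat bundle over $P$.

\begin{definition}
A \emph{partial section} of $S(V)$ is a section $s$ over the complement $P_0$ of
the interiors of finitely many disjoint balls in $P$. It is given by an
equivariant map $\widetilde P_0\to S(V)$. Its \emph{class}
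$\alpha(s)\in H^2(\widetilde P;\bZ_l)^H$ is the pull-back of the generator of
$H^2(S(V);\bZ)$. We let $h(s)\in H^4(P;\bZ)$ be the obstruction class for extending
$s$ over $P$.
\end{definition}

The coefficients of $h(s)$ are untwisted because $O(3)$ acts trivially on
$\pi_3(S^2)$. If $h(s)=0$, there is a section over all of $P$ with the same class.
The pull-back of $h(s)$ to $\widetilde P$ is $\pm\alpha(s)^2$. If $P$ is
non-orientable, then $h(s)\in\cy2$ is the sum of the Hopf invariants of $s$ on the
boundary spheres of $P_0$.

\begin{lemma}\label{lem:partial}
If $\alpha\in H^2(\widetilde P;\bZ_l)^H$ and $d_3\alpha=e(V)$, then $S(V)$ has a
partial section of class $\alpha$.
\end{lemma}

\begin{proof}
Remove one ball, so that $P_0$ has the homotopy type of a 3-complex. Consider the
exact sequence
\[
H^2(P;\bZ_l)\to H^2(\widetilde P;\bZ_l)^H\xrightarrow{\ d_3\ }H^3(H;\bZ_l)\to
H^3(P;\bZ_l).
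\]
It shows that $e(V)$ vanishes on $P$, so there is a section $s$ over $P_0$. By
naturality $d_3\alpha(s)=e(V)$, and so $\alpha-\alpha(s)$ comes from
$H^2(P;\bZ_l)$. Alter $s$ on the 2-cells by a cocycle representing such a class.
The obstruction cocycle on the 3-cells is unchanged, and the new section has
class $\alpha$.
\end{proof}

\section{The three homotopy types}\label{sec:types}

It remains to deal with the obstruction $h(s)$. The next lemma uses the manifold
structure of $N$ in an essential way. It plays the role that the Arf invariant of
Hambleton and Milgram \cite{HM} plays in \cite{HH}.

\begin{lemma}\label{lem:even}
Suppose that $l,a\in H^1(N)$ satisfy $v_2+w_1l=a^2$. Then $h(s)=0$ for every
partial section $s$ of $S(L_l\oplus2L_a)$.
\end{lemma}

\begin{proof}
We may assume that $s$ is smooth on $\bd N_0$ and transverse to the circle bundle
$S(2L_a)$. Then $W=s^{-1}(S(2L_a))$ is a compact 3-manifold with normal bundle
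$L_l$. Its boundary $F$ is a closed surface in the union of 3-spheres $\bd N_0$.

The stable bundle $\zeta=TN-L_l+L_{w_1+l}-2L_a$ is orientable, and
\[
w_2(\zeta)=(w_2+w_1l+l^2)+(w_1+l)^2+a^2=v_2+w_1l+a^2=0.
\]
Choose a spin structure on $\zeta$. Stably $\zeta|_W=TW+\det TW-2L_a$, and the
complex line bundle $2L_a=L_a\otimes\mathbb C$ is trivialized over $W$ by $s$. We
obtain a spin structure on $TW+\det TW$, that is, a $Pin^-$ structure on $W$. On
the orientable surface $F$ this amounts to a spin structure. Its Arf invariant is
zero, because the Brown invariant vanishes on $Pin^-$ boundaries, and equals four
times the Arf invariant on spin surfaces \cite[\S3]{KT1}.

We now compute this Arf invariant directly. Trivialize $L_l$, $L_{w_1+l}$ and
$L_a$ over the deleted balls, so that $s$ gives a map
$(\bd N_0,F)\to(S^2,S^1)$. Had we used this constant trivialization of $2L_a$, we
would have obtained the spin structure induced on $F$ from the 3-spheres. Its
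quadratic form $q$ is the Seifert self-linking number mod 2, and $\Arf(q)=0$ since
$F$ bounds the preimage of a hemisphere. The two trivializations differ by
$s|_F\colon F\to S^1=SO(2)$. So the two spin structures differ by the class dual
to $\gamma=(s|_F)^{-1}(z)$, for a regular value $z$. The Arf invariant in question
is therefore $\Arf(q)+q(\gamma)=q(\gamma)$. The push-off of $\gamma$ from $F$ is the
preimage of a point of $S^2$ near $z$. Thus $q(\gamma)$ is the sum of the Hopf
invariants mod 2, which is $h(s)$.
\end{proof}

In one case the hypothesis of Lemma \ref{lem:even} fails, but then the obstruction
can be changed. The argument is a twisted instance of Liao's formula for the
second obstruction \cite{Li}.

\begin{lemma}\label{lem:change}
Suppose that $N$ is as in Lemma \ref{lem:type}\textup{(ii)}, with $a=w$. For each
partial section $s$ of $S(3L_y)$ there is a partial section $s'$ with
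$\alpha(s')=\alpha(s)$ and $h(s')=h(s)+1$.
\end{lemma}

\begin{proof}
Write $3L_y=\bR s\oplus\xi$ over $N_0$. Then $S(3L_y)$ is the fibrewise one-point
compactification of $\xi$, with $s$ at infinity. Let $U=L_x\oplus L_w$, and fix an
isomorphism $\det U\cong L_y\cong\det\xi$. Let $F\subset\Int N_0$ be the zero set
of a transverse section of $U$ over $N$. Its normal bundle is $U|_F$.

Outside finitely many discs in $F$, there is an isomorphism $U|_F\cong\xi|_F$ with
the chosen determinant. The sum of its degrees around these discs is congruent
mod 2 to
\[
\la w_2(U)+w_2(\xi),[F]\ra=\la(xw+y^2)\,xw,[N]\ra=1.
\]
Define $s'$ to be $s$ outside a tubular neighbourhood of $F$. Over the complement
of the discs, define it on the neighbourhood by the Pontrjagin-Thom collapse
followed by this isomorphism. Then $s'$ is a partial section, with a new deleted
ball $D^2\times D^2$ for each disc. On the boundary of such a ball, the preimage of
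$0\in\xi$ is the unknot $\bd D^2\times0$, with framing given by the corresponding
degree. Hence $h(s')=h(s)+1$. Finally, $\alpha(s')-\alpha(s)$ is, up to sign, the
Euler class of the pull-back of $U$ to $\wN$. This bundle is trivial.
\end{proof}

\begin{theorem}\label{thm:homotopy}
The manifold $N$ is homotopy equivalent to $\bM$, $X$ or $Y$.
\end{theorem}

\begin{proof}
It suffices to find a map $\wN\to S^2\times S^2$ which is equivariant for one of
the three geometric actions and is an isomorphism on $H^2(-;\bZ)$. Such a map is
an isomorphism of cohomology rings, and hence a homotopy equivalence.

In case (i) of Lemma \ref{lem:type}, apply Lemma \ref{lem:partial} to
$P=\wN/\la\sigma^2\ra$, $V=3L$ and $\alpha_1$. Since $P$ is orientable,
$H^4(P;\bZ)$ injects into $H^4(\wN;\bZ)$. The obstruction vanishes because
$\alpha_1^2=0$. We obtain $s\colon\wN\to S^2$ of class $\alpha_1$, with
$s\circ\sigma^2=-s$, and $(s\circ\sigma,s)$ is the required map. (This case is
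\cite[Theorem A(i)]{HH}.)

In case (ii), Lemma \ref{lem:partial} gives partial sections $s_1$ of
$S(L_x\oplus2L_a)$ and $s_2$ of $S(3L_y)$, of classes $\alpha_1$ and $\alpha_2$. If
$a=x$, then $v_2=xy$, so $v_2+wx=x^2$ and $v_2+wy=y^2$. Both obstructions vanish, by
Lemma \ref{lem:even}. If $a=w$, then $v_2=yw$ and $v_2+wx=w^2$, so $h(s_1)=0$. By
Lemma \ref{lem:change} we may also arrange that $h(s_2)=0$. In either case we get
two global sections, which together give the required map.
\end{proof}

\begin{remark}\label{rem:third}
The manifold of \cite[Definition 7.1]{HH} is defined as the quotient of
$RP^4\#_{S^1}RP^4=E_1\cup_\xi E_2$ by the involution $[s,d]_i\mapsto[-s,d]_{3-i}$.
For each boundary value of $d$, the glueing map $\xi$ acts on $s\in S^2$ as
conjugation by a purely imaginary unit quaternion. This is a half-turn, and sends
$s$ to $-s$ when $s$ is perpendicular to its axis. Such points are fixed by the
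involution, which is therefore not free.
\end{remark}

\section{Fibre homotopy equivalences of sphere bundles}\label{sec:fibre}

In this section we compute the normal invariant of the map which triples angles
in the fibres of a 2-sphere bundle.

Let $\xi$ be a Euclidean vector bundle over a finite complex $B$, and let
$F\colon S(\xi)\to S(\xi)$ be a map over $B$ of degree one on each fibre. Its
fibrewise join with the identity of a complementary sphere bundle gives a map
$B\to SG$. Let
\[
c(F)\in H^2(B)
\]
be the pull-back of $k_2$ under $B\to SG\to G/TOP$. This class is natural, additive
under composition, and zero when $F$ is orthogonal on the fibres. By passing to
skeleta, it is also defined over classifying spaces and Borel constructions.

\begin{lemma}\label{lem:bundle}
If $B$ is a closed surface and $\xi$ has rank $3$, then $k(F)\in H^2(S(\xi))$ is the
pull-back of $c(F)$.
\end{lemma}

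\begin{proof}
Coning extends $F$ to a self homotopy equivalence of the pair $(D(\xi),S(\xi))$,
whose normal invariant restricts to that of $F$. Since $D(\xi)\simeq B$, this
normal invariant is given by the normal map to $B$ obtained by making the
extension transverse to the zero section. That is the usual construction of the
normal map associated to the fibre homotopy equivalence $F$, so its Kervaire class
is $c(F)$.
\end{proof}

The next lemma is a case of the familiar relation between the Kervaire invariant
and degrees congruent to $\pm3$ mod 8 (compare \cite{BM}).

\begin{lemma}\label{lem:degree}
Let $V$ be an orthogonal representation of $C=\cy2$. Let $F\colon S(V)\to S(V)$ be
an equivariant map of degree one, with degree $d$ on the fixed sphere (where $d=1$
if this is empty). Then $c(F)\in H^2(C)$ is zero if $d=\pm1$, and non-zero if $d=3$.
\end{lemma}

\begin{proof}
The class $c(F)$ depends only on the equivariant stable homotopy class of $F$. The
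equivariant stable 0-stem is the Burnside ring $A(C)$, and embeds in
$\bZ\times\bZ$ by the total degree and the degree on the fixed set \cite{Se}. The
elements $1=(1,1)$ and $\varepsilon=(1,-1)$ are represented by orthogonal maps, the
latter by $-I$ on $\bR\oplus L$. This proves the first assertion.

For the second, restrict to $RP^2\subset BC$. The Borel construction gives a ring
homomorphism from $A(C)$ to the stable cohomotopy ring $\pi^0_s(RP^2)$, and
$[RP^2,SG]=1+\tilde\pi^0_s(RP^2)$. The cells of $RP^2$ give the extension
\[
0\to\pi_2^s\to\tilde\pi^0_s(RP^2)\to\pi_1^s\to0,
\]
and $\tilde\pi^0_s(RP^2)\cong\pi_3^s(RP^2)\cong\cy4$ by duality. Let $1+z$ be the
image of $\varepsilon$. It is represented by the map $RP^2\to SO(4)$ which sends a
line $\ell$ to the sum of $-1$ and the reflection of $\bR^3$ in $\ell^\perp$. This
map is non-trivial on $\pi_1$. Hence $z$ is a generator, and $2z$ is given by
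$\eta^2$ on the top cell.

Now $(1,3)=2-\varepsilon$ has image $1-z=(1+z)+2z$. So the corresponding map
$RP^2\to SG$ is obtained from $1+z$ by adding $\eta^2\in\pi_2(SG)$ on the top cell.
The class $k_2$ vanishes on $1+z$, and is non-zero on $\eta^2$, which has Kervaire
invariant one.
\end{proof}

\begin{definition}
For $p,q\in S^2$, put
\[
R_p(q)=2(p\cdot q)p-q,\qquad T_p(q)=\bigl(4(p\cdot q)^2-1\bigr)q-2(p\cdot q)p.
\]
\end{definition}

Thus $R_p$ is the half-turn about $p$, and
\[
T_p(\cos\theta\,p+\sin\theta\,v)=\cos3\theta\,p+\sin3\theta\,v
\]
for unit vectors $v\perp p$. A general point has three preimages under $T_p$, with
signs $+,-,+$, so $T_p$ has degree one. Both $R_p$ and $T_p$ depend only on the line
$\bR p$, and commute with its stabilizer $O(1)\times O(2)$, and in particular with
$-I$. Hence a line subbundle $\ell$ of a rank 3 bundle $\xi$ determines a fibrewise
map $T_\ell\colon S(\xi)\to S(\xi)$.

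\begin{proposition}\label{prop:triple}
We have $c(T_\ell)=w_1(\xi)\bigl(w_1(\xi)+w_1(\ell)\bigr)$.
\end{proposition}

\begin{proof}
It suffices to consider the universal case. A class in $H^2(B(O(1)\times O(2)))$ is
determined by its restrictions to the subgroups generated by diagonal involutions
$A$. The right-hand side is non-zero on $A$ exactly when $\det A=-1$ and $Ap=p$,
that is, when $A$ is the reflection in a plane containing $p$. In this case $T_p$
has degree 3 on the fixed circle. Otherwise the fixed set is empty, a pair of
antipodal points, or the circle perpendicular to $p$, and $T_p$ restricts to $\pm I$
on it. Now apply Lemma \ref{lem:degree}.
\end{proof}

\section{Self homotopy equivalences of the geometric quotients}\label{sec:self}

We now find the image of $k\colon\Aut(M)\to\cK(M)$ in each of the three cases. We
use the same symbol for an equivariant map of $S^2\times S^2$ and for the induced
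map of the quotient.

Write $X$ or $Y$ as $(S(V_1)\times S(V_2))/\Gamma$, with the factors in either order.
Let $F(p,q)=(p,F_p(q))$ be an equivariant map, with each $F_p$ of degree one. It
induces a self homotopy equivalence of the quotient. It also defines a class $c(F)$
in the Borel cohomology group $H^2_\Gamma(S(V_1))$, which equals $H^2(\Gamma)$ because
$w_3(V_1)\ne0$.

\begin{lemma}\label{lem:compare}
If $g\in\Gamma$ acts on $V_1$ as $-I$, then $k(F)[g]=c(F)[g]$.
\end{lemma}

\begin{proof}
The double cover $(S(V_1)\times S(V_2))/\la g\ra$ is a 2-sphere bundle over $RP^2$,
and $H^2(\la g\ra)$ injects into its cohomology. Apply Lemma \ref{lem:bundle} to this
bundle.
\end{proof}

\begin{proposition}\label{prop:X}
The image of $k\colon\Aut(X)\to\cK(X)$ is $\{0,xy\}$. The class $xy$ is realized by
$\Psi(p,q)=(p,T_p(q))$.
\end{proposition}

\begin{proof}
Over $S(3L_x)$, the lines $\bR p$ form an equivariant line subbundle of $3L_y$
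isomorphic to $L_x\otimes L_y=L_w$. By Proposition \ref{prop:triple},
$c(\Psi)=y(y+w)=xy$. Lemma \ref{lem:compare} gives $k(\Psi)[t]=0$ and $k(\Psi)[tu]=1$.
The only such element of $\cK(X)$ is $xy$.

Now let $f=(f_1,f_2)$ be any self homotopy equivalence of $X$. After composing with
the interchange of factors if necessary, we may assume that $f$ induces the identity
on $\pi_1$. It then preserves each summand of $\pi_2(X)=\bZ_x\oplus\bZ_y$. So $f_1$
restricts to a homotopy equivalence $RP^2\times\ast\to RP^2$, and $g_1=(f_1,\pr_2)$
is a fibre homotopy equivalence over the second factor. The map
$g_2=f\circ g_1^{-1}$ satisfies
\[
\pr_1\circ g_2=f_1\circ g_1^{-1}=\pr_1\circ g_1\circ g_1^{-1}\simeq\pr_1.
\]
After a homotopy it is therefore a fibre homotopy equivalence over the first factor.

The map $g_1$ is transverse to $RP^2\times\ast$, and restricts to a homotopy
equivalence over this surface. By (K2), $k(g_1)[t]=0$. Similarly $k(g_2)[u]=0$. Hence
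both classes lie in $\{0,xy\}$, and so does their sum $k(f)$.
\end{proof}

The map in the next proposition triples the angle between $p$ and $q$. It belongs
to the family of self-maps of cohomogeneity one manifolds studied by P\"uttmann
\cite{Pu}.

\begin{proposition}\label{prop:M}
The map $\Phi(p,q)=(R_q(p),R_p(q))$ induces a self homotopy equivalence of $\bM$ with
$k(\Phi)\neq0$.
\end{proposition}

\begin{proof}
We have $\Phi(-q,p)=(-R_p(q),R_q(p))$, so $\Phi$ commutes with $\sigma$. The map
$\Theta(p,q)=(R_q(p),q)$ is a smooth involution commuting with $\sigma^2$, and
$\Phi=\Psi\circ\Theta$. To see this, use an angular coordinate on a great circle
through $p$ and $q$. Then
\[
\Theta(\phi,\psi)=(2\psi-\phi,\psi),\qquad\Psi(\phi,\psi)=(\phi,3\psi-2\phi),
\]
and the composite is $(2\psi-\phi,2\phi-\psi)=\Phi(\phi,\psi)$. In particular $\Phi$ is
a homotopy equivalence.

Since $\sigma^2=tu$ as maps of $S^2\times S^2$, the manifolds $\bM$ and $X$ have the
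same orientation cover. On this cover $\Phi$ and $\Psi$ differ by a diffeomorphism of
the source, so they have the same normal invariant. Therefore
$k(\Phi)[\sigma^2]=k(\Psi)[tu]=1$.
\end{proof}

\begin{remark}
In \cite[\S10]{HH}, the passage from bordism classes to stable homeomorphism types
takes account only of automorphisms of $\pi$. The normal structure can also be
changed by $H^1(\pi)=\cy2$, and this appears to be the source of the different count
obtained there.
\end{remark}

\begin{proposition}\label{prop:Y}
The homomorphism $k\colon\Aut(Y)\to\cK(Y)$ is onto.
\end{proposition}

\begin{proof}
Write the points of $B=S(L_x\oplus2L_w)$ as $p=(p_0,p_1,p_2)$, and let $e=(0,1,0)$.
Since $\cK(Y)$ has order 4, it suffices to find $\Psi_1$ and $\Psi_2$ with
\[
k(\Psi_1)[tu]=1,\qquad k(\Psi_1)[t]=0,\qquad k(\Psi_2)[t]=1.
\]

Let $\Psi_1(p,q)=(T_e(p),q)$, a fibrewise map over $S(3L_y)$. The line $\bR e$ is a
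copy of $L_w$, so $c(\Psi_1)=x(x+w)=xy$. By Lemma \ref{lem:compare},
$k(\Psi_1)[tu]=1$. On the cover $RP^2\times S^2$ corresponding to $\la t\ra$, the map
$\Psi_1$ is the product of a self homotopy equivalence of $RP^2$ with the identity. So
$k(\Psi_1)[t]=0$, by (K2).

The second map has the form $\Psi_2(p,q)=(p,F_p(q))$. Let $SG_3$ be the space of
degree one self-maps of $S^2$, on which $\Gamma$ acts by conjugation through $3L_y$. We
need an equivariant map $F\colon B\to SG_3$. Recall that
$\pi_1(SG_3)\cong\pi_1(SO(3))=\cy2$. It is generated by the loop $p\mapsto R_p$, where
$p$ runs along half of the equator $B_0=\{p_0=0\}$, from $e$ to $-e$. Choose
$j\in\{0,1\}$ so that the corresponding loop $p\mapsto R_p^j\circ T_p$ is
null-homotopic, and put
\[
F_p=R_p^j\circ T_p\quad\text{if }p_0=0,\qquad\qquad F_p=R_e^j\circ T_e\quad\text{if }p_2=0.
\]
These maps commute with $-I$, and $F_{-p}=F_p$. So $F$ is equivariant on the union of
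the two great circles. The complement of this union consists of four lunes, which
$\Gamma$ permutes simply transitively. By the choice of $j$, we can extend $F$ over one
lune, and then equivariantly over $B$.

We compute $c(\Psi_2)\in H^2_\Gamma(B)=H^2(\Gamma)$ by two restrictions. First,
$H^2_\Gamma(B_0)=H^2(\Gamma)/\la w^2\ra$, since $B_0=S(2L_w)$. Over $B_0$ the lines
$\bR p\subset3L_y$ form a copy of $L_w\otimes L_y=L_x$, and the orthogonal maps $R_p$
contribute nothing. By Proposition \ref{prop:triple}, $c(\Psi_2)$ restricts to
$y(y+x)=yw$. Thus $c(\Psi_2)$ is either $yw$ or $yw+w^2=xw$. Secondly, $u$ fixes the
pole $(1,0,0)$ and acts freely on the fibre over it. By Lemma \ref{lem:degree},
$c(\Psi_2)[u]=0$. Hence $c(\Psi_2)=xw$. Since $t$ acts on $B$ as $-I$, Lemma
\ref{lem:compare} gives $k(\Psi_2)[t]=1$.
\end{proof}

\begin{proof}[The proof of Theorem A]
Part (i) is Theorem \ref{thm:homotopy}, together with the fact that $X\not\simeq Y$.
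By Propositions \ref{prop:X}, \ref{prop:M} and \ref{prop:Y}, the image of $k$ has
order 2, 2 and 4 for $\bM$, $X$ and $Y$. The cokernel is zero for $\bM$ and $Y$. For
$X$ it is identified with $\cy2$ by $k\mapsto k[t]$. In particular
$\kappa(N)=k(f)[t]$ does not depend on the homotopy equivalence $f\colon N\to X$, and
(K2) gives the description of $\kappa$ in the Introduction. Parts (ii)--(iv) now
follow from Proposition \ref{prop:orbits}.
\end{proof}

\section{A smooth fake $RP^2\times RP^2$}\label{sec:fake}

In this section we construct a smooth manifold $X'\simeq X$ with $\kappa(X')=1$. We
replace a neighbourhood of a Klein bottle by a bundle of punctured tori containing
the exterior of the figure-eight knot. Replacements of this kind go back to Cappell
and Shaneson \cite{CS}. The operation is also a form of Fintushel-Stern knot surgery
\cite{FS}, of which Akbulut \cite{Ak} has given a version for Klein bottles. For a
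smooth fake manifold with fundamental group $\cy2$, obtained in a different way, see
Ruberman and Stern \cite{RS}.

Let $e_1,e_2,e_3$ be the standard basis of $\bR^3$, and put
\[
\wK=\{(p,q)\in S^2\times S^2\mid p\cdot q=0,\ (p\times q)\cdot e_3=0\}.
\]
The first equation defines the space $O\cong SO(3)$ of orthonormal pairs, on which
$p\times q$ is a submersion to $S^2$. So $K=\wK/\Gamma\subset X$ is the zero set of a
transverse section of $2L_w$. Let $\rho_\theta$ denote rotation through $\theta$ about
$e_3$, acting on both factors. Then $\wK$ is a torus, parametrized by
$(\theta,\phi)\mapsto\rho_\theta(\gamma(\phi))$, where
\[
\gamma(\phi)=(\cos\phi\,e_1+\sin\phi\,e_3,\ -\sin\phi\,e_1+\cos\phi\,e_3).
\]
The elements $t$ and $tu$ are covered by the transformations
\[
\tau(\theta,\phi)=(\theta+\pi,-\phi),\qquad\mu(\theta,\phi)=(\theta,\phi+\pi)
\]
of $\bR^2$. Thus $K$ is a Klein bottle, with
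$\pi_1(K)=\la\tau,\mu\mid\tau\mu\tau^{-1}=\mu^{-1}\ra$.

\begin{lemma}\label{lem:unknot}
There is a smooth embedding $S^1\times D^3\subset S^2\times S^2$ in which
$\wK=S^1\times U$, for an unknot $U\subset\Int D^3$, and for which the $S^1$
coordinate restricts to $\theta$ on $\wK$.
\end{lemma}

\begin{proof}
The circle action $\rho$ is free away from the four points $(\pm e_3,\pm e_3)$. The
free part is a principal circle bundle over a connected orientable 3-manifold $Q$.
Let $O_+\subset O$ be the subset where $(p\times q)\cdot e_3\geq0$. The functions
$p\cdot e_3$, $q\cdot e_3$ and $(p\times q)\cdot e_3$ identify $D=O_+/S^1\subset Q$ with
a hemisphere, and $\gamma$ is a section over $\bd D=\wK/S^1$. The curve $\gamma$ is
also a fibre of the circle bundle $(p,q)\mapsto p\times q$ from $O_+$ to a
hemisphere, so it generates $H_1(O_+;\bZ)$. The obstruction to extending the section
$\gamma$ over $D$ is therefore $\pm1$.

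A small 3-sphere about a fixed point gives a 2-sphere in $Q\setminus D$ over which the
bundle has Euler number $\pm1$. Tube $D$ to the outside of this sphere. The tube may
leave $D$ from either side, and the two choices change the obstruction by opposite
amounts. So one choice gives a disc $D'$, with $\bd D'=\bd D$, over which $\gamma$
extends to a section. Extend this section over a 3-ball neighbourhood of $D'$, and use
it to trivialize the bundle there.
\end{proof}

The normal bundle $2L_w|_K$ is orientable. Its Euler class in $H^2(K;\bZ)=\cy2$ is
given by $\la w^4,[X]\ra=0$, so it is trivial. Fix a tubular neighbourhood
$K\times D^2$, and let $X_0$ be the complement of its interior. We use
$\tau,\mu$ and $\lambda=[\bd D^2]$ as generators of $\pi_1(K\times S^1)$.

\begin{lemma}\label{lem:complement}
The kernel of $\pi_1(X_0)\to\Gamma$ is infinite cyclic, generated by $\lambda$. In
$\pi_1(X_0)$ we have $\mu^2=1$ and $\tau^2\in\la\lambda\ra$.
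\end{lemma}

\begin{proof}
The kernel is $\pi_1(S^2\times S^2\setminus\wK)$. The complement of
$S^1\times\Int D^3$ is simply connected, so the first statement follows from Lemma
\ref{lem:unknot} and van Kampen's theorem. Both $\tau^2$ and $\mu^2$ lie in the kernel.
Conjugation by $\tau$ fixes $\lambda$ and inverts $\mu^2$, so $\mu^2=1$.
\end{proof}

Let $\Sigma$ be a torus with an open disc removed, and let $d_1,d_2$ be the Dehn twists
about two curves which meet once. In the mapping class group of $\Sigma$ relative to
the boundary, put
\[
A=d_1d_2^{-1},\qquad\Delta=d_1d_2d_1.
\]
By the braid relation, conjugation by $\Delta$ interchanges $d_1$ and $d_2$. Hence
$\Delta A\Delta^{-1}=A^{-1}$. So there is a smooth $\Sigma$-bundle $Z\to K$, with
boundary $K\times S^1$, whose monodromies along $\mu$ and $\tau$ are $A$ and $\Delta$.
We need three well-known properties of these classes.
\begin{itemize}
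\item[(a)] $\Delta^2$ acts on $H_1(\Sigma;\bZ)$ as $-I$.
\item[(b)] $A$ permutes the three non-zero elements of $H_1(\Sigma;\bF)$ cyclically.
\item[(c)] The mapping torus of $A$ is the exterior of the figure-eight knot, with
meridian $\mu$. So if $E$ is the mapping torus of $A^2$, then Dehn filling of $E$
along $\mu^2$ gives the double branched cover of this knot, which is $L(5,2)$.
\end{itemize}

\begin{definition}
Let $X'=X_0\cup_{K\times S^1}Z$. Let $f\colon X'\to X$ be the identity on $X_0$, and on
each fibre of $Z$ the map $\Sigma\to D^2$ which collapses the complement of a boundary
collar to the centre.
\end{definition}

\begin{proposition}\label{prop:fake}
The map $f$ is a homotopy equivalence, and $\kappa(X')=1$.
\end{proposition}

\begin{proof}
Let $H$ be the image of $\pi_1(\Sigma)$ in $\pi_1(X')$. Since $\mu^2=1$, the map
$\pi_1(E)\to\pi_1(X')$ factors through $\pi_1(L(5,2))$. So $H$ is cyclic of order
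dividing 5. As $\lambda$ is a commutator in $\pi_1(\Sigma)$, it is trivial in
$\pi_1(X')$. By Lemma \ref{lem:complement}, $\tau^2$ is then trivial too. But
conjugation by $\tau^2$ inverts $H$, by (a). Hence $H=1$.

By van Kampen's theorem, $f_*$ identifies $\pi_1(X)$ with the quotient of $\pi_1(X')$ by
the normal closure of $H$. So $f_*$ is an isomorphism. Since $\chi(K)=0$, we have
$\chi(X')=\chi(X)$. The lift of $f$ to universal covers is thus a map of degree $\pm1$
between closed simply connected 4-manifolds with the same second Betti number. It is
surjective on homology, hence bijective, and so $f$ is a homotopy equivalence.

Let $F=RP^2\times\{[e_1]\}$. When $q=e_1$ the equations of $\wK$ become
$p\cdot e_1=p\cdot e_2=0$, so $F$ meets $K$ transversely in one point. After an isotopy
of $F$, it meets $K\times D^2$ in a single fibre. Then $f$ is transverse to $F$, with
$f^{-1}(F)=(F\setminus\Int D^2)\cup\Sigma$. So $\kappa(X')$ is the Arf invariant of the
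quadratic form on the surgery kernel $H_1(\Sigma;\bF)$.

This form is defined on every fibre $\Sigma_z$ of $Z$. Indeed, the bundle data of $f$
express the stable normal bundle of $\Sigma_z$ as the pull-back of a bundle over the
disc $z\times D^2$. A trivialization of that bundle frames $\Sigma_z$, and the quadratic
form of the framed surface does not depend on the trivialization. It is locally
constant in $z\in K$, and hence invariant under $A$. By (b), it takes the same value on
all three non-zero elements. The relation $q(a+b)=q(a)+q(b)+a\cdot b$ forces this value
to be 1, so the Arf invariant is 1.
\end{proof}

\section{The universal cover of $X'$}\label{sec:cover}

Finally we show that the universal cover of $X'$ has the standard smooth structure. We
use three published results.
\begin{itemize}
\item A self-diffeomorphism of $L(5,2)$ is determined up to isotopy by its action on
$\pi_1$ (Bonahon \cite{Bo}).
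\item The exterior of the 2-twist spin of a knot in $S^3$ fibres over $S^1$. The fibre is
the punctured double branched cover, and the closed monodromy is the covering
involution (Zeeman \cite{Ze}).
\item The Gluck twist on a twist-spun knot in $S^4$ yields a manifold diffeomorphic to
$S^4$ (Gordon \cite{Go}).
\end{itemize}

\begin{lemma}\label{lem:sphere}
Let $\widehat W\to S^1$ be a smooth bundle with fibre $L(5,2)$, whose monodromy acts as
$-1$ on $\pi_1$. Then surgery on a section, with either framing, gives a manifold
diffeomorphic to $S^4$.
\end{lemma}

\begin{proof}
The covering involution of $L(5,2)$ over the figure-eight knot also acts as $-1$. By the
theorems of Bonahon and Zeeman, $\widehat W$ is the bundle obtained from $S^4$ by surgery
on the 2-twist spin of this knot, and the dual circle is a section. In
$\pi_1(\widehat W)=\cy5\rtimes_{-1}\bZ$, all elements lying over $1\in\bZ$ are conjugate.
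So any two sections are homotopic, and hence isotopic. The two framings therefore give
$S^4$ and the Gluck twist on the twist-spun knot, and Gordon's theorem applies.
\end{proof}

\begin{theorem}\label{thm:cover}
The universal cover of $X'$ is diffeomorphic to $S^2\times S^2$.
\end{theorem}

\begin{proof}
The universal cover is obtained from $S^2\times S^2$ by replacing $\wK\times D^2$ by the
pull-back $\widetilde Z\to\wK$ of $Z$. By Lemma \ref{lem:unknot} and the uniqueness of
tubular neighbourhoods, we may assume that $\wK\times D^2=S^1\times\nu U$, compatibly
with the projections to $\wK$, where $\nu U$ is a tubular neighbourhood of $U$ in $D^3$.
Then
\[
\widetilde{X'}=\bigl(S^2\times S^2\setminus S^1\times\Int D^3\bigr)\cup W,\qquad
W=\bigl(S^1\times(D^3\setminus\Int\nu U)\bigr)\cup\widetilde Z.
\]
The coordinate $\theta$ makes $W$ a bundle over $S^1$, which is the product
$S^1\times S^2$ on the boundary. Its fibre is $(D^3\setminus\Int\nu U)\cup E$.

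The curve $\mu^2\subset\bd E$ is glued to a parallel of $U$. By Lemma
\ref{lem:complement} it is null-homotopic in $S^2\times S^2\setminus\wK$, so it has
linking number zero with $U$. It therefore bounds a disc in the punctured solid torus
$D^3\setminus\Int\nu U$. By (c), the fibre of $W$ is $L(5,2)$ with an open ball removed.
Its fundamental group is generated by the image of $\pi_1(\Sigma)$. The monodromy acts on
this group as conjugation by $\tau^2$, which is $-1$ by (a). So Lemma \ref{lem:sphere}
applies to $\widehat W=W\cup(S^1\times D^3)$.

The circle $S^1\times0\subset S^2\times S^2$ is isotopic to a standard circle in a ball.
Its exterior is thus the interior connected sum of $S^2\times S^2$ with $D^2\times S^2$.
It follows that
\[
\widetilde{X'}\cong(S^2\times S^2)\,\#\,\bigl((D^2\times S^2)\cup W\bigr).
\]
The second summand is the result of surgery on a section of $\widehat W$, with some
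framing, and so it is $S^4$.
\end{proof}

\begin{proof}[The proof of Theorem B]
Part (i) follows from Proposition \ref{prop:fake} and Theorem A(iii), since $\kappa(X)=0$.
Part (ii) is Theorem \ref{thm:cover}.
\end{proof}

\begin{proof}[The proof of Corollary C]
The ten manifolds listed in the Introduction and the eight of Theorem A make eighteen.
Those with $\KS=0$ are the eight geometric quotients, $RP^4\#_{S^1}RP^4$ and $X'$. Each
is smooth, with universal cover diffeomorphic to $S^2\times S^2$. For
$RP^4\#_{S^1}RP^4$, this holds because the universal cover is an $S^2$-bundle over $S^2$
with even intersection form (see \cite[\S5]{HH}). For $X'$ it is Theorem
\ref{thm:cover}. The other eight manifolds have $\KS\ne0$, so they are not smoothable.
Finally, a homeomorphism between two quotients lifts to a homeomorphism of
$S^2\times S^2$ which conjugates one covering group to the other.
\end{proof}

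\end{document}
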